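\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\cont}{\mathfrak c}
\newcommand{\zz}{\mathtt 0}
\newcommand{\oo}{\mathtt 1}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\title{Asymptotic graphs, dimension groups and strong orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B10 (Primary); 37A20 (Secondary)}
\keywords{Minimal subshifts, strong orbit equivalence, asymptotic components, dimension groups, automorphism groups}

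\begin{document}

\begin{abstract}
The left and right asymptotic components of a minimal subshift fit together into a bipartite graph whose edges are orbits. For every strong orbit equivalence class of minimal Cantor systems, we determine exactly which countable graphs arise from subshifts in the class. The only restriction is a bound on the number of independent cycles, given by an invariant of the ordered dimension group. The bound has a single family of exceptions, realized by codings of circle rotations. We also show that in every class the numbers and the sizes of the left and of the right asymptotic components can be prescribed independently, with the automorphism group generated by the shift. For ordinary orbit equivalence, every countable asymptotic graph occurs in every class.
\end{abstract}

\maketitle

\section{Introduction}

An orbit equivalence between minimal Cantor systems is a homeomorphism that carries orbits onto orbits. It is strong if each of the two associated time changes has at most one discontinuity. Giordano, Putnam and Skau \cite{GPS95} proved that the ordered dimension group with its unit is a complete invariant of strong orbit equivalence. Many familiar conjugacy invariants turn out to be almost independent of this group. Every class contains systems of every entropy \cite{BH94,Ormes97,Sug07} and subshifts of arbitrarily slow superlinear complexity \cite{CD20}. Bounds on the complexity can also be prescribed in positive entropy \cite{CD26}.

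Cheriyath and Donoso \cite{ChD25} added asymptotic components to this list. Two orbits of a subshift are \emph{left asymptotic} if they contain points that agree on a left half-line. This is an equivalence relation, and a \emph{left asymptotic component} is a class with at least two orbits. Right asymptotic components are defined symmetrically. By \cite[Theorem 1.2]{ChD25}, every strong orbit equivalence class contains subshifts with any positive finite number of left components, with a countable infinity of them, and with uncountably many. The examples with one component have trivial automorphism group.

That theorem counts components in one direction of time. It leaves open how large the components can be, what happens in the other direction, and how the left components meet the right ones. One object records all of this. The \emph{asymptotic graph} $\Gamma(Y)$ of an infinite minimal subshift $Y$ has one edge for each orbit that lies in a left or a right asymptotic component. This edge joins the left asymptotic class of the orbit to its right asymptotic class. Thus $\Gamma(Y)$ is a bipartite multigraph, the components are its vertices of degree at least two, and the degree is the number of orbits. For example, a Sturmian subshift has a \emph{double edge} (two vertices joined by two edges), and the Thue--Morse subshift has a cycle of length four.

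In this article we find all the countable asymptotic graphs within each strong orbit equivalence class. Unlike the number of components, the answer depends on the class.

\subsection{Main results}

Throughout, a \emph{graph} is a bipartite multigraph with a left side, a right side and no isolated vertices, and countable means at most countable. A graph is \emph{admissible} if each edge has an endpoint of degree at least two and each side has a vertex of degree at least two. Every asymptotic graph is admissible, since an infinite subshift has asymptotic pairs in both directions. We write $b(\Gamma)\in\{0,1,\dots,\infty\}$ for the supremum of the first Betti numbers of the finite subgraphs of $\Gamma$.

The dimension group $G$ of a minimal Cantor system carries the seminorm $\|g\|=\max_\mu|\int g\,d\mu|$, where $\mu$ runs over the invariant probability measures. We put
\[
\rho(G)=\sup\{r\ge0 : \text{there is a surjective homomorphism $G\to\Z^r$ with dense kernel}\}.
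\]

\begin{theorem}\label{thm:main}
Let $(X,T)$ be a minimal Cantor system with dimension group $G$, and let $\Gamma$ be a countable admissible graph. There is a minimal subshift $(Y,S)$ strong orbit equivalent to $(X,T)$ with $\Gamma(Y)\cong\Gamma$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $b(\Gamma)\le\rho(G)$;
\item[(ii)] for some integer $s\ge1$, the graph $\Gamma$ is a disjoint union of $s$ double edges, $G\cong\Z^{s+1}$ as a group, and $(X,T)$ is uniquely ergodic.
\end{enumerate}
In case \textup{(i)}, $Y$ can be chosen with $\Aut(Y,S)$ generated by $S$. The ``only if'' part holds for uncountable graphs as well.
\end{theorem}

In case (ii) we have $\rho(G)=s-1$, so the two cases are disjoint. We do not classify uncountable graphs, but the construction produces enough of them to give the following extension of \cite[Theorem 1.2 and Corollary 1.3]{ChD25}. Here $\cont$ is the cardinality of the continuum.

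\begin{theorem}\label{thm:sizes}
Let $(X,T)$ be a minimal Cantor system. For each $c\in\{2,3,\dots,\aleph_0,\cont\}$ choose $\kappa_c,\kappa'_c\in\{0,1,\dots,\aleph_0,\cont\}$, with some $\kappa_c$ and some $\kappa'_c$ nonzero. Then there is a minimal subshift $(Y,S)$ strong orbit equivalent to $(X,T)$ which has, for every $c$, exactly $\kappa_c$ left and $\kappa'_c$ right asymptotic components consisting of $c$ orbits, and whose automorphism group is generated by $S$.
\end{theorem}

Theorem~\ref{thm:main} also separates strong orbit equivalence from orbit equivalence.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item If a minimal subshift, of any entropy, is strong orbit equivalent to an odometer, then its asymptotic graph is a forest. In particular, any two distinct points differ in infinitely many coordinates.
\item A countable admissible graph occurs in every strong orbit equivalence class if and only if it is a forest.
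\item Every countable admissible graph occurs in every orbit equivalence class.
\end{enumerate}
\end{corollary}

The proofs build on several earlier ideas. For substitutions, cycles of asymptotic orbits and their relation to cohomology appear in the work of Barge and Diamond \cite{BD07}. The closest precedent for our obstruction is due to Barbieri, Labb\'e and Starosta \cite{BLS21}. They showed that two recurrent sequences which differ in finitely many places, and cannot be told apart by counting words, come from a Sturmian pair. The first half of Lemma~\ref{lem:filling} adapts one of their arguments. The exceptional case uses classical ideas about interval exchanges \cite{Katok73,Veech78,Bos88,FZ08}. In the construction, we control asymptotic pairs through prefixes of morphisms, as in \cite{ChD25}, and we make incidence matrices large compared with the alphabets, as in \cite{CD20}.

\subsection{Organization of the paper}

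Section~\ref{sec:prelim} collects background and the basic properties of $\rho$. In Section~\ref{sec:cycles} we prove that $b(\Gamma(Y))\le\rho(G)$ unless $\Gamma(Y)$ is a finite union of cycles of a special kind. Section~\ref{sec:exceptional} reduces this possibility to case (ii) and shows that case (ii) occurs. Section~\ref{sec:construction} contains the $\mathcal S$-adic construction and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts}

All subshifts are two-sided, infinite and minimal, and $S$ is the shift. Since there are no periodic points, no point is left or right asymptotic to another point of its own orbit. For a word $w$ of the language of $Y$, let $[w]=\{y\in Y:y_{[0,|w|)}=w\}$. The number of words of length $n$ is $p(n)$. A word is \emph{right special} if it has at least two extensions by one letter to the right. \emph{Left special} words are defined likewise. Absence of periodic points also implies that $\mu([w])\to0$ as $|w|\to\infty$, uniformly in $w$ and in the invariant probability measure $\mu$.

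We use the following criterion of Boshernitzan \cite{Bos92}.

\begin{theorem}\label{thm:bos}
If a minimal subshift has an invariant probability measure $\mu$ with $\inf_w|w|\,\mu([w])>0$, the infimum being over the nonempty words of the language, then it is uniquely ergodic.
\end{theorem}

\subsection{Graphs}

The left and right endpoints of an edge $e$ are $l(e)$ and $r(e)$. Graph morphisms preserve the sides, and a subgraph is determined by its edges. Let $\Delta$ be a finite graph with edge set $E$. A \emph{coboundary} is an element of $\Z^E$ of the form $e\mapsto\nu(l(e))+\nu(r(e))$, where $\nu$ is an integer function on the vertices. The quotient $H^1(\Delta)$ of $\Z^E$ by the coboundaries is free abelian of rank $b(\Delta)$. The indicators $\delta_e$ of the edges outside a spanning forest give a basis. The class of $\xi\in\Z^E$ is written $\cl\xi$. Note that the constant function $\mathbf 1$ is a coboundary.

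\subsection{Dimension groups}

The dimension group of a minimal Cantor system $(X,T)$ is
\[
G=C(X,\Z)/\{f\circ T-f:f\in C(X,\Z)\}.
\]
It is ordered by the classes of nonnegative functions, and its unit $u$ is the class of $1$. A clopen set and the class of its indicator are denoted by the same symbol. Let $\CM$ be the set of invariant probability measures, and write $\mu(g)=\int g\,d\mu$. We need the following facts; see also \cite{DP22}.

\begin{enumerate}
\item[(D1)] $G$ is a simple noncyclic dimension group. In particular, it is an inductive limit of groups $\Z^{n}$ under matrices with positive entries. Every countable simple noncyclic dimension group, with any order unit, arises in this way \cite{HPS92}.
\item[(D2)] Two minimal Cantor systems are strong orbit equivalent if and only if their dimension groups are isomorphic as ordered groups with unit. They are orbit equivalent if and only if this holds modulo the subgroups $\{g:\|g\|=0\}$ \cite{GPS95}.
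\item[(D3)] We have $g>0$ if and only if $\mu(g)>0$ for all $\mu\in\CM$. The functions $\mu\mapsto\mu(g)$ are uniformly dense in the continuous affine functions on $\CM$ \cite[Chapter 4]{Eff81}.
\item[(D4)] Let $N$ be a countable torsion-free abelian group with a homomorphism $N\to G$ of dense image. Declare an element of $N$ strictly positive if its image is. Then $N$ is a simple noncyclic dimension group.
\end{enumerate}

For (D4), note that $N$ is noncyclic and unperforated, and that its strictly positive elements are order units. By \cite{EHS80} it remains to check interpolation, which reduces to the case of strict inequalities $a_1,a_2<b_1,b_2$. Choose $\varepsilon>0$ in $G$ such that the images satisfy $a_i+\varepsilon\le b_j-\varepsilon$. Interpolate in $G$, and approximate the result by an element of $N$.

\subsection{$\mathcal S$-adic subshifts}

Let $A_1,A_2,\dots$ be finite alphabets with at least two letters, and let $\tau_n\colon A_{n+1}^*\to A_n^*$, $n\ge1$, be morphisms. Let $\tau_0$ be a \emph{hat morphism} on $A_1$, meaning that the words $\tau_0(a)$ are nonempty and no symbol occurs twice among them. For $a\in A_n$ put $W_n(a)=\tau_0\circ\dots\circ\tau_{n-1}(a)$. The associated $\mathcal S$-adic subshift $Y$ consists of the sequences all of whose subwords occur in some $W_n(a)$. A morphism is \emph{proper} if the images of all letters have the same first letter and the same last letter. We write $|w|_b$ for the number of occurrences of the letter $b$ in $w$. The next statement combines \cite[Proposition 4.5]{DDMP21} with the computation of the dimension group of a Bratteli--Vershik system in \cite{HPS92}.

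\begin{proposition}\label{prop:sadic}
Suppose that each $\tau_n$, $n\ge1$, is proper, is injective on bi-infinite sequences, and satisfies $|\tau_n(a)|_b>0$ for all $a,b$. Then $Y$ is an infinite minimal subshift. Its dimension group is the inductive limit of $\Z\to\Z^{A_1}\to\Z^{A_2}\to\cdots$, where $1\mapsto(|\tau_0(a)|)_a$ and $b\mapsto(|\tau_n(a)|_b)_a$ for $b\in A_n$. The unit is the image of $1\in\Z$.
\end{proposition}

\subsection{Diffuse homomorphisms}

A homomorphism $\pi$ from $G$ to a free abelian group $F$ of finite rank is \emph{diffuse} if it is surjective and has dense kernel. Equivalently, every element of $F$ has preimages of arbitrarily small norm, and it suffices to check this on generators. By (D3) the kernel then contains arbitrarily small strictly positive elements, so the small preimages can be chosen strictly positive. A diffuse homomorphism followed by a surjection onto a free abelian group is diffuse.

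If $G$ is finitely generated, every subgroup has finite index in a direct summand. In that case
\begin{equation}\label{eq:rho}
\rho(G)=\operatorname{rank}G-\min\{\operatorname{rank}N: N\text{ is a dense subgroup of }G\}.
\end{equation}
If moreover the system is uniquely ergodic, the minimum is $2$.

\begin{lemma}\label{lem:baire}
If $\rho(G)=\infty$, there are homomorphisms $\varphi_1,\varphi_2,\ldots\colon G\to\Z$ such that $(\varphi_1,\dots,\varphi_r)$ is diffuse for every $r$.
\end{lemma}

\begin{proof}
Sequences of homomorphisms form a closed subset of $\Z^{G\times\N}$, hence a Baire space. For $i\le r$ and $j\ge1$, let $U_{i,r,j}$ be the set of sequences for which some $g$ with $\|g\|<1/j$ satisfies $\varphi_k(g)=\delta_{ik}$ for all $k\le r$. This set is open, and it is enough to prove that it is dense.

Fix a sequence $(\varphi_k)$ and a finite set $F\subset G$. Take a diffuse homomorphism onto $\Z^{|F|+1}$ and compose it with a surjection onto $\Z$ that kills the image of $F$. This gives a diffuse $\psi\colon G\to\Z$ vanishing on $F$. Choose $g$ with $\|g\|<1/j$ and $\psi(g)=1$. For $k\le r$ replace $\varphi_k$ by $\varphi_k+(\delta_{ik}-\varphi_k(g))\psi$. The new sequence lies in $U_{i,r,j}$ and agrees with the old one on $F$.
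\end{proof}

\section{Asymptotic cycles and the dimension group}\label{sec:cycles}

In this section $Y$ is a subshift and $G$ is its dimension group. We map $G$ to the cohomology of each finite subgraph of $\Gamma(Y)$, and we show that the map is diffuse except in one rigid situation.

\subsection{Central occurrences}

Let $\Delta$ be a finite subgraph of $\Gamma(Y)$ with edge set $E$. For each $e\in E$ we can choose a point $x^e$ of the orbit $e$ and an integer $t_e$, possibly negative, so that the one-sided sequences
\[
L_{l(e)}=x^e_{(-\infty,0)}\qquad\text{and}\qquad R_{r(e)}=x^e_{[t_e,\infty)}
\]
depend only on $l(e)$ and on $r(e)$ respectively. We call such a choice a \emph{marking}. Subgraphs inherit the marking.

\begin{definition}
A \emph{central occurrence} of a word $w$ is a pair $(e,i)\in E\times\Z$ with $x^e_{[i,i+|w|)}=w$ and $-|w|<i<t_e$. The marked graph $\Delta$ is \emph{filling} if it is nonempty, all its vertices have degree at least two in $\Delta$, and only finitely many words have exactly one central occurrence.
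\end{definition}

For $f\in C(Y,\Z)$ and large $M$, consider the vector
\begin{equation}\label{eq:pi}
e\longmapsto\sum_{i=-M}^{t_e+M}f(S^ix^e).
\end{equation}
As $f$ is locally constant, increasing $M$ changes this vector by a coboundary. If $f=h\circ S-h$ with $h\in C(Y,\Z)$, the sum telescopes to a coboundary. Hence \eqref{eq:pi} defines a homomorphism $\pi_\Delta\colon G\to H^1(\Delta)$, compatible with restriction to subgraphs. Occurrences of $w$ inside $L_{l(e)}$ or inside $R_{r(e)}$ contribute a coboundary. So, for $|w|>\max|t_e|$,
\begin{equation}\label{eq:piw}
\pi_\Delta([w])=\sum_{(e,i)\text{ central occurrence of }w}\cl{\delta_e}.
\end{equation}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:diffuse}
If no subgraph of the marked graph $\Delta$ is filling, then $\pi_\Delta$ is diffuse.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the empty graph being trivial. First we find an edge $e$ such that $\cl{\delta_e}$ has arbitrarily small preimages. If some edge $e$ has an endpoint of degree one, then $\cl{\delta_e}=0$. Otherwise, since $\Delta$ is not filling, some edge $e$ carries the only central occurrence of arbitrarily long words $w$. For these words $\pi_\Delta([w])=\cl{\delta_e}$, and $\|[w]\|\to0$.

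The kernel of the restriction $H^1(\Delta)\to H^1(\Delta\setminus e)$ is generated by $\cl{\delta_e}$. Given $z\in H^1(\Delta)$ and $\varepsilon>0$, the induction hypothesis provides $g$ with $\|g\|<\varepsilon$ and $\pi_\Delta(g)-z\in\Z\cl{\delta_e}$. Subtracting a multiple of a sufficiently small preimage of $\cl{\delta_e}$, we get a preimage of $z$ of norm less than $2\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:filling}
Suppose that $\Delta$ is filling. Then every sufficiently long word of $Y$ has at least two central occurrences. Moreover $\Delta=\Gamma(Y)$, all vertices have degree two, and $p(n+1)-p(n)=|E|/2$ for all large $n$.
\end{lemma}

\begin{proof}
Each $x^e$ is right asymptotic to only finitely many of the points $S^jx^{e'}$. So there is $K>\max|t_e|$ such that
\begin{equation}\label{eq:differ}
x^e_{[-K,\infty)}\ne x^{e'}_{[i,\infty)}\qquad\text{whenever }(e',i)\ne(e,-K).
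\end{equation}
Choose $n_1>K$ such that no word of length at least $n_1$ has exactly one central occurrence, and such that for $|i|\le3K$ the two sequences in \eqref{eq:differ} differ within their first $n_1$ letters.

Suppose that a word $w$ of $Y$ with $|w|\ge n_1$ has no central occurrence. By minimality it occurs in each $R_{r(e)}$. Choose $e$ and $D\ge0$ such that $w$ occurs in $x^e$ at position $t_e+D$, with $D$ as small as possible over all edges. The word $w'=x^e_{[-K,\,t_e+D+|w|)}$ has the central occurrence $(e,-K)$, so it has another one $(e',i)$. Its suffix $w$ then occurs in $x^{e'}$ at position
\[
i+K+t_e+D=i+|w'|-|w|>-|w|.
\]
This occurrence is not central. Its position is therefore at least $t_{e'}$, and so at least $t_{e'}+D$. Thus $t_{e'}-t_e-K\le i<t_{e'}$. Hence $|i|\le3K$, which contradicts the choice of $n_1$. This proves the first assertion. Counting central occurrences of words of length $n$, we get
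\begin{equation}\label{eq:upper}
2p(n)\le\sum_{e\in E}(n-1+t_e)=|E|\,n+O(1).
\end{equation}

For a lower bound, let $\Delta'$ be any marked finite subgraph of $\Gamma(Y)$. At a left vertex $v$ of degree $d_v$, the $d_v$ distinct continuations of $L_v$ form a tree. The number of children minus one, summed over the branching nodes of this tree, is $d_v-1$. Each branching node is a left-infinite word $L_vz$. These words are pairwise distinct, because distinct vertices are distinct asymptotic classes and no tail is periodic. For large $n$ their suffixes of length $n$ are distinct too, and so
\begin{equation}\label{eq:lower}
p(n+1)-p(n)\ge\sum_{v\text{ left vertex of }\Delta'}(d_v-1).
\end{equation}
The same holds for right vertices.

For $\Delta'=\Delta$ the right side of \eqref{eq:lower} is at least $|E|/2$, with equality only if all left degrees are two. Hence the sequence of integers $2p(n)-|E|n$ is eventually nondecreasing. By \eqref{eq:upper} it is eventually constant. So $p(n+1)-p(n)=|E|/2$ for large $n$, and all degrees in $\Delta$, on either side, are two. Now apply \eqref{eq:lower} and its mirror image to the finite subgraphs containing $\Delta$. They show that no further edge of $\Gamma(Y)$ meets $\Delta$, and that every vertex outside $\Delta$ has degree one. Since every edge of $\Gamma(Y)$ has an endpoint of degree at least two, $\Delta=\Gamma(Y)$.
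\end{proof}

\subsection{The bound on the number of cycles}

\begin{proposition}\label{prop:bound}
Suppose that $b(\Gamma(Y))>\rho(G)$. Then $\Gamma(Y)$ is a finite disjoint union of cycles, and it is filling for every marking. If it has $2k$ edges, then $p(n+1)-p(n)=k$ for all large $n$.
\end{proposition}

\begin{proof}
Take a finite subgraph $\Delta$ with $b(\Delta)>\rho(G)$, with any marking. Then $\pi_\Delta$ is not diffuse, so $\Delta$ has a filling subgraph by Lemma~\ref{lem:diffuse}. By Lemma~\ref{lem:filling} this subgraph is $\Delta=\Gamma(Y)$, and the other assertions follow.
\end{proof}

\section{Subshifts that exceed the bound}\label{sec:exceptional}

Until the end of the proof of Theorem~\ref{thm:necessity}, we assume that $\Gamma=\Gamma(Y)$ satisfies $b(\Gamma)>\rho(G)$. By Proposition~\ref{prop:bound}, $\Gamma$ consists of $s>\rho(G)$ disjoint cycles with $2k$ edges in total, and $k\ge s$. We show that $Y$ behaves like an interval exchange, and then use an arithmetic argument to prove that $k=s$.

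Choose the marking so that the letters $x^e_0$ differ for the two edges at each left vertex, and the letters $x^e_{t_e-1}$ differ for the two edges at each right vertex. Write $\pi=\pi_\Gamma$. A word of $Y$ is \emph{long} if its length is at least $n_0$, where $n_0>\max|t_e|$ is a constant that we increase finitely many times.

There are $k$ vertices on each side, and eventually $p(n+1)-p(n)=k$. So we may assume the following for $n\ge n_0$. The suffixes of length $n$ of the $L_v$ are distinct, they are the only right special words of length $n$, and each has exactly two right extensions. The symmetric statement holds for the prefixes of the $R_v$ and left special words.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:rank}
As a group, $G\cong\Z^{k+1}$.
\end{lemma}

\begin{proof}
Let $G_n$ be the group of integer functions of $y_{[0,n)}$, modulo the functions $f\circ S-f$ with $f$ an integer function of $y_{[0,n-1)}$. Then $G=\varinjlim G_n$. The group $G_n$ is the first cohomology group of the Rauzy graph, which is connected and has $p(n-1)$ vertices and $p(n)$ edges. For large $n$ it is therefore free of rank $k+1$. It suffices to show that $G_n\to G_{n+1}$ is onto for large $n$.

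Consider a word $bwa$ of length $n+1$, where $a,b$ are letters. If $bw$ is not right special, then $[bwa]=[bw]$. Otherwise let $a',a''$ be the two right extensions of $bw$. Since $w$ is a prefix of at most one $R_v$, one of $wa',wa''$ is not left special, say $wa'$. In $G_{n+1}$ we then have $[bwa']=[wa']$ and $[bwa'']=[bw]-[wa']$.
\end{proof}

\begin{lemma}\label{lem:two}
Every long word has exactly two central occurrences.
\end{lemma}

\begin{proof}
Let $c(w)$ be the number of central occurrences of $w$. The sum $\sum_ac(wa)$ counts these occurrences together with the occurrences of $w$ of the form $(e,-|w|)$. So it equals $c(w)+2$ if $w$ is right special, and $c(w)$ otherwise. Similarly $\sum_bc(bw)$ equals $c(w)+2$ if $w$ is left special, and $c(w)$ otherwise. Thus $\eta=c-2$ satisfies
\[
\eta(w)=\sum_a\eta(wa)=\sum_b\eta(bw)
\]
on long words, the sums being over extensions in the language. By Lemma~\ref{lem:filling}, $\eta\ge0$. So $\eta$ defines a finite invariant measure with integer values on cylinders. The measures of cylinders tend to zero with their length, and hence $\eta=0$.
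\end{proof}

\begin{lemma}\label{lem:signs}
The subgroup $N=\ker\pi$ is dense and has rank $d=k+2-s$, and no dense subgroup of $G$ has smaller rank. The edges of $\Gamma$ can be given signs so that the two edges at each vertex have opposite signs, and each long word has one central occurrence on a positive edge and one on a negative edge.
\end{lemma}

\begin{proof}
By \eqref{eq:piw} and Lemma~\ref{lem:two}, $\pi([w])$ takes finitely many values on long words. After increasing $n_0$, each of these values is taken on arbitrarily long words. The long cylinders generate $G$, so $\pi\colon G\to\pi(G)$ is diffuse. Hence $N$ is dense and $\operatorname{rank}\pi(G)\le\rho(G)\le s-1$. On the other hand, for any edge $e$ the map $\pi_{\Gamma\setminus e}$ is onto, by Lemmas~\ref{lem:diffuse} and~\ref{lem:filling}. Therefore $\operatorname{rank}\pi(G)=\rho(G)=s-1$. The first assertion now follows from Lemma~\ref{lem:rank} and \eqref{eq:rho}.

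Choose a nonzero homomorphism $H^1(\Gamma)\to\Z$ vanishing on $\pi(G)$, and let $\gamma_e$ be its value on $\cl{\delta_e}$. We have $\gamma_e+\gamma_{e'}=0$ when $e,e'$ are the two edges at a vertex, and also when $e,e'$ carry the two central occurrences of a long word. The edges with $\gamma_e\ne0$ therefore form a nonempty union of cycles in which each long word has zero or two central occurrences. This subgraph is filling, so it equals $\Gamma$. Give $e$ the sign of $\gamma_e$.
\end{proof}

\subsection{An order on the subshift}

For a left vertex $v$, let $a_v^+$ and $a_v^-$ be the letters $x^e_0$ for the positive and the negative edge $e$ at $v$. For a right vertex $v$, define $b_v^\pm$ in the same way from the letters $x^e_{t_e-1}$.

Let $w$ be a long suffix of $L_v$. If $e$ is the positive edge at $v$, then $(e,-|w|)$ is the only positive central occurrence of $wa_v^+$, and it is not a central occurrence of $w$. Extending a central occurrence by one letter on either side gives a central occurrence. So the positive central occurrence of $w$ cannot be followed by $a_v^+$. This proves the first case of the following statement, and the other cases are symmetric.
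\begin{enumerate}
\item[($*$)] If $w$ is a long suffix of $L_v$, its positive central occurrence is followed by $a_v^-$ and its negative one by $a_v^+$. If $w$ is a long prefix of $R_v$, its positive central occurrence is preceded by $b_v^-$ and its negative one by $b_v^+$.
\end{enumerate}

We order the \emph{futures} $y_{[0,\infty)}$, $y\in Y$, lexicographically. Prefixes of length $n_0$ are compared by an arbitrary fixed order, and $wa_v^-<wa_v^+$ when $w$ is a long suffix of $L_v$. Points of $Y$ are compared through their futures. Each long cylinder is then an interval. By ($*$), if $(e,i)$ and $(e',i')$ are the positive and the negative central occurrence of a long word $w$, then $S^ix^e$ is a smallest point of $[w]$ and $S^{i'}x^{e'}$ is a largest one.

Let $V$ be the real vector space spanned by the invariant measures of $Y$. It embeds in $\operatorname{Hom}(G,\R)$, so it has finite dimension $m\ge1$. The subshift is uniquely ergodic exactly when $m=1$. For $\sigma\in V$ put
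\[
h_\sigma(x)=\sigma(\{y\in Y:y<x\}),\qquad f_\sigma=h_\sigma\circ S-h_\sigma .
\]
Cylinders of large length have uniformly small $|\sigma|$-measure. So the set of points with a given future is null, $h_\sigma$ is continuous, and in the notation above
\begin{equation}\label{eq:length}
\sigma([w])=h_\sigma(S^{i'}x^{e'})-h_\sigma(S^ix^e).
\end{equation}
The next lemma says that the shift acts by piecewise translation in the coordinate $h_\sigma$. Compare the order conditions of \cite{FZ08}.

\begin{lemma}\label{lem:iet}
The function $f_\sigma$ is constant on cylinders of length $n_0+1$ and takes its values in $\sigma(G)$.
\end{lemma}

\begin{proof}
Fix a word $bw$, where $b$ is a letter and $|w|=n_0$. The shift preserves the order on $[bw]$, because a long suffix of a suffix of $L_v$ determines the same vertex $v$. Hence for $x\in[bw]$,
\begin{align*}
h_\sigma(x)&=c_1+\sigma(\{y\in[w]:y<Sx,\ y_{-1}=b\}),\\
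h_\sigma(Sx)&=c_2+\sigma(\{y\in[w]:y<Sx\}),
\end{align*}
with constants $c_1,c_2\in\sigma(G)$. If $w$ is not left special, we are done.

Otherwise $w$ is a prefix of some $R_v$. Suppose that $y\in[w]$ has future smaller than $R_v$, and let $z$ be the longest common prefix of this future and $R_v$. Then $y$ begins with the smaller right extension $za$ of $z$. The word $za$ is not a prefix of any $R_{v'}$, so it is not left special. By ($*$), the positive central occurrence of $z$ is followed by $a$ and preceded by $b_v^-$. Hence $y_{-1}=b_v^-$. In the same way, $y_{-1}=b_v^+$ if the future of $y$ is larger than $R_v$. It follows that on $[bw]$ the function $f_\sigma$ equals $c_2-c_1$ if $b=b_v^-$, and $c_2-c_1+\sigma([b_v^-w])$ if $b=b_v^+$.
\end{proof}

The first part of the next lemma is a symbolic form of the genus bound of Katok and Veech \cite{Katok73,Veech78}. The second is in the spirit of \cite{Bos88}.

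\begin{lemma}\label{lem:measures}
\leavevmode
\begin{enumerate}
\item $2m\le d$.
\item If some invariant probability measure $\mu$ has $\mu(G)$ contained in a real quadratic field, then $m=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $G\otimes\R$ consists of the locally constant real functions, modulo the functions $f\circ S-f$ with $f$ locally constant. By Lemma~\ref{lem:iet}, $\sigma\mapsto f_\sigma$ defines a linear map $\Phi\colon V\to G\otimes\R$.

This map is injective. Indeed, suppose $f_\sigma=f\circ S-f$ with $f$ locally constant. Then $h_\sigma-f$ is continuous and invariant, hence constant. So $h_\sigma$ is a continuous function of the future with finitely many values, and it is constant on all sufficiently long cylinders. By \eqref{eq:length}, $\sigma=0$.

For $f=f_\sigma$, the vector \eqref{eq:pi} is $e\mapsto h_\sigma(S^{t_e+M+1}x^e)-h_\sigma(S^{-M}x^e)$. By uniform continuity, its distance to the space of real coboundaries tends to zero as $M\to\infty$. Its class does not depend on large $M$, so the class is zero. Thus $\Phi(V)\subset N\otimes\R$.

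Finally, $f_\sigma$ has integral zero for every invariant measure, so $\Phi(V)$ lies in the kernel of the evaluation map $N\otimes\R\to V^*$. This map is onto because $N$ is dense. Therefore $m\le d-m$.

(2) Let $\mathbb K$ be the field. In \eqref{eq:length} we have $|i|,|i'|\le|w|$. So $\mu([w])$ equals $h_\mu(x^{e'})-h_\mu(x^e)$ plus a sum of at most $2|w|$ values of $\pm f_\mu$. These values and $\mu([w])$ lie in $\mathbb K$, hence so does the first term. Thus, for long $w$, the number $\mu([w])$ is a sum of at most $2|w|+1$ elements of a fixed finite subset of $\mathbb K$. For a fixed positive integer $D$, it follows that $D\mu([w])$ is a nonzero algebraic integer whose Galois conjugate is $O(|w|)$. Its norm is a nonzero rational integer, so $|w|\,\mu([w])$ is bounded away from zero. Theorem~\ref{thm:bos} applies.
\end{proof}

\subsection{Main results}

We need one fact about dense subgroups of $\R^m$. It belongs to the theory of minimal dense subgroups (see \cite{Roy90}), and we include a proof.

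\begin{lemma}\label{lem:quadratic}
Let $m\ge2$, and let $H$ be a dense subgroup of $\R^m$ with no dense subgroup generated by fewer than $2m$ elements. Then, in a suitable basis of $\R^m$, all coordinates of all elements of $H$ lie in one real quadratic field.
\end{lemma}

\begin{proof}
Let $Q$ be the rational span of $H$. Take coordinates in any basis $e_1,\dots,e_m$ of $\R^m$ contained in $Q$. For $q\in Q$ let $T_q\colon\Q^m\to\R/\Q$ be the $\Q$-linear map $a\mapsto a\cdot q$. By Kronecker's theorem, a subgroup $\Z^m+\Z q_1+\dots+\Z q_j$ is dense exactly when $\bigcap_i\ker T_{q_i}=0$. We only apply the lemma to finitely generated groups, and we assume from now on, as part of the hypothesis, that $H$ is finitely generated. Then $\bigcap_{q\in Q}\ker T_q=0$.

If some $T_q$ had rank at least two, at most $m-2$ further maps would bring the common kernel down to zero. After clearing denominators, we would get a dense subgroup of $H$ with at most $2m-1$ generators. So, for every basis contained in $Q$, all the $T_q$ have rank at most one.

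Two nonzero maps $T_q,T_{q'}$ with different kernels have the same image, since their sum has rank at most one. Such a pair exists because $m\ge2$, and the kernel of any other nonzero map differs from one of these two kernels. Hence all the images lie in one line. That is, $Q\subset\Q^m+\alpha\Q^m$ for an irrational $\alpha$. Equality holds, since $Q\supset\Q^m$ and the common kernel is zero.

Now use the basis $e_1,\alpha e_2,e_3,\dots,e_m$. In it the vector $\alpha e_1+e_2\in Q$ has coordinates $(\alpha,\alpha^{-1},0,\dots,0)$. The rank condition says that $1,\alpha,\alpha^{-1}$ are rationally dependent, so $\alpha$ is quadratic.
\end{proof}

\begin{theorem}\label{thm:necessity}
Let $Y$ be an infinite minimal subshift with dimension group $G$. If $b(\Gamma(Y))>\rho(G)$, then for some $s\ge1$ the graph $\Gamma(Y)$ is a disjoint union of $s$ double edges, $G\cong\Z^{s+1}$, and $Y$ is uniquely ergodic.
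\end{theorem}

\begin{proof}
By (D3) and Lemma~\ref{lem:rank}, the image $H$ of $G$ in $V^*\cong\R^m$ is dense and finitely generated. By Lemmas~\ref{lem:signs} and~\ref{lem:measures}(1), every dense subgroup of $G$ has rank at least $d\ge2m$.

Suppose $m\ge2$. Then Lemma~\ref{lem:quadratic} applies to $H$ and gives a basis of $V^*$. The cone of positive invariant measures spans $V$, so it has nonempty interior. It therefore contains a nonzero measure with rational coordinates in the dual basis. This measure maps $G$ into a quadratic field, and so does its normalization. This contradicts Lemma~\ref{lem:measures}(2).

Hence $m=1$. Then $G$ has a dense subgroup of rank two, so $k+2-s=d\le2$. Therefore $k=s$, every cycle has two edges, and $G\cong\Z^{s+1}$.
\end{proof}

The converse uses Denjoy systems, whose dimension groups were computed in \cite{PSS86}.

\begin{proposition}\label{prop:rotation}
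Let $(X,T)$ be a uniquely ergodic minimal Cantor system whose dimension group $G$ is isomorphic to $\Z^{s+1}$. Then $(X,T)$ is strong orbit equivalent to a subshift whose asymptotic graph consists of $s$ disjoint double edges.
\end{proposition}

\begin{proof}
Let $\mu$ be the invariant measure. Choose a basis $f_0,\dots,f_{t-1},z_1,\dots,z_q$ of $G$ such that the $z_j$ span $\ker\mu$ and $\mu(f_0)>0$. The numbers $\mu(f_i)$ are rationally independent, and $t\ge2$ by (D3). If $q=0$, put $g_i=f_i$. Otherwise let $g_0,\dots,g_s$ be the basis
\[
f_0,\quad (q+1)f_1+z_1,\quad f_1,\quad jf_1+z_j\ \ (2\le j\le q),\quad f_2,\dots,f_{t-1}.
\]
Put $\alpha=\mu(g_1)/\mu(g_0)$, $\beta_1=0$, and $\beta_i=\mu(g_i)/\mu(g_0)$ for $2\le i\le s$. In both cases $\alpha$ is irrational and $\beta_1,\dots,\beta_s$ are distinct modulo $\Z+\alpha\Z$. Subtracting multiples of $g_0$ from the other basis elements, we may assume that all these numbers lie in $[0,1)$.

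Let $Y_0$ be the minimal Cantor system obtained from the rotation by $\alpha$ on $\R/\Z$ by doubling the points of the orbits of $\beta_1,\dots,\beta_s$. A function in $C(Y_0,\Z)$ is determined up to a constant by its jumps, which are finitely many integers with sum zero. So it is, in a unique way, an integer combination of $1$ and of translates of the arcs $[0,\alpha)$ and $[0,\beta_i)$, $i\ge2$. It follows that $Y_0$ is conjugate to a subshift, and that $1$ and these $s$ arcs form a basis of its dimension group. The unique invariant measure takes the values $1,\alpha,\beta_2,\dots,\beta_s$ on this basis. By (D3), the group is order isomorphic to $G$.

Asymptotic points of $Y_0$ lie over the same point of the circle, and the two copies of a doubled point are asymptotic in both directions. So $\Gamma(Y_0)$ consists of $s$ disjoint double edges.

It remains to adjust the unit. Let the unit of $G$ correspond to the class of a function $f\ge0$ on $Y_0$. Induce on the clopen set $\{f>0\}$, and build the tower of height $f$ over the induced system. The result has the same ordered group, with unit the class of $f$ (see \cite{GPS95,DP22}). Inducing and building towers preserve expansiveness. They also give bijections between orbits that respect both asymptotic relations. The conclusion follows from (D2).
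\end{proof}

\section{Subshifts with a prescribed asymptotic graph}\label{sec:construction}

In this section $G$ is the dimension group of a given minimal Cantor system, and $u$ is its unit. We build an $\mathcal S$-adic subshift in which some of the letters are edges of finite approximations to the desired graph. The following notion lets us treat Theorems~\ref{thm:main} and~\ref{thm:sizes} together.

\begin{definition}
A \emph{system of graphs} is a sequence of finite graphs $\Delta_n$, $n\ge1$, with subgraphs $\Delta^\circ_{n+1}\subset\Delta_{n+1}$ and morphisms $\Delta^\circ_{n+1}\to\Delta_n$, written $e\mapsto\bar e$. We require that distinct edges with the same two endpoints have distinct images. Edges and vertices of $\Delta^\circ_{n+1}$ are called \emph{old}.

The edges of the \emph{limit graph} are the sequences $e=(e_n)$, defined for large $n$, in which $e_{n+1}$ is old and $\bar e_{n+1}=e_n$. Sequences that eventually agree are identified. Two edges $e,e'$ share their left (right) endpoint if $e_n,e'_n$ do so for all large $n$.
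\end{definition}

\begin{theorem}\label{thm:realization}
Let $(\Delta_n)$ be a system of graphs with admissible limit $\Gamma$. Suppose that there are diffuse homomorphisms $\pi_n\colon G\to H^1(\Delta_n)$ such that, for every $g\in G$, the restriction of $\pi_{n+1}(g)$ to $\Delta^\circ_{n+1}$ is the pullback of $\pi_n(g)$. Then there is a minimal subshift $Y$ with dimension group $(G,G^+,u)$, with $\Gamma(Y)\cong\Gamma$, and with $\Aut(Y,S)$ generated by $S$.
\end{theorem}

We fix such a system and write $E_n$ for the edge set of $\Delta_n$. Choose distinct edges $\zz,\oo$ of $\Gamma$ with a common left endpoint, and distinct edges $\zz',\oo'$ with a common right endpoint. The two pairs may overlap. After discarding finitely many levels, these edges have representatives with the same properties in every $\Delta_n$, and we denote them by the same symbols. Let $\Delta_0$ and $\Delta_1^\circ$ be empty.

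\subsection{An auxiliary lemma}

A \emph{frame of level $n$} is a finite alphabet $A_n\supset E_n$ together with strictly positive elements $g_b\in G$, $b\in A_n$, such that $\pi_n(g_b)=\cl{\delta_b}$. Here $\delta_b=0$ when $b\notin E_n$.

\begin{lemma}\label{lem:step}
Let $(g_b)_{b\in A_n}$ be a frame of level $n$, let $z>0$ be an element of $G$, and let $C\ge1$. Put $F=\{z\}\cup\{g_b:b\in A_n\}$, and let $H$ be the subgroup generated by $F$. There are a frame $(g'_a)_{a\in A_{n+1}}$ of level $n+1$ with $|A_{n+1}\setminus E_{n+1}|\ge2$ and a homomorphism $\xi\colon H\to\Z^{A_{n+1}}$ such that:
\begin{enumerate}
\item[(a)] $g=\sum_a\xi(g)_a\,g'_a$ for all $g\in H$;
\item[(b)] for $g\in F$, we have $\xi(g)_a\ge C$ if $a\in E_{n+1}$, and $\xi(g)_a\ge2|A_{n+1}|$ otherwise;
\item[(c)] there are integers $\nu(b,v)\ge C$, for $b\in A_n$ and old vertices $v$, such that for every old edge $e$,
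\[
\xi(g_b)_e=\nu(b,l(e))+\delta_b(\bar e)+\nu(b,r(e)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first define the coordinates in $E_{n+1}$. Since $H^1(\Delta_{n+1})$ is free, $\pi_{n+1}$ lifts to a homomorphism $\lambda\colon G\to\Z^{E_{n+1}}$. By the compatibility of $\pi_n$ and $\pi_{n+1}$, there are integers $\nu_0(b,v)$ with
\[
\lambda(g_b)_e=\nu_0(b,l(e))+\delta_b(\bar e)+\nu_0(b,r(e))
\]
for all old $e$. The group $H$ is free of finite rank, and any invariant measure is positive on $F$. Rational approximation therefore gives a homomorphism $\chi\colon H\to\Z$ that is positive on $F$. Put
\[
\xi(g)_e=\lambda(g)_e+2L\chi(g)\quad(e\in E_{n+1}),\qquad \nu(b,v)=\nu_0(b,v)+L\chi(g_b).
\]
For a large integer $L$ this gives (c) and the first half of (b).

Since $\pi_{n+1}$ is diffuse, we can choose $g'_e>0$ with $\pi_{n+1}(g'_e)=\cl{\delta_e}$, so small that the homomorphism
\[
\psi(g)=g-\sum_{e\in E_{n+1}}\xi(g)_e\,g'_e
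\]
is strictly positive on $F$. As $\mathbf1$ is a coboundary, $\psi$ maps $H$ into $N=\ker\pi_{n+1}$.

By (D4), $N$ is an inductive limit of free groups under matrices with positive entries. Lift $\psi$ to a sufficiently late stage $\Z^B$ of this limit. We obtain strictly positive elements $y_\beta\in N$, $\beta\in B$, and a homomorphism $\zeta\colon H\to\Z^B$ such that $\psi(g)=\sum_\beta\zeta(g)_\beta\,y_\beta$, and $\zeta(g)_\beta\ge1$ for all $g\in F$ and $\beta\in B$.

Let $A_{n+1}=E_{n+1}\sqcup(B\times\{1,2\})$ and $j=2|A_{n+1}|$. By (D3) and the density of $N$, there is $y'_\beta\in N$ with $jy'_\beta<y_\beta<(j+1)y'_\beta$. The elements
\[
g'_{(\beta,1)}=(j+1)y'_\beta-y_\beta,\qquad g'_{(\beta,2)}=y_\beta-jy'_\beta
\]
are strictly positive, lie in $N$, and satisfy $y_\beta=jg'_{(\beta,1)}+(j+1)g'_{(\beta,2)}$. Setting $\xi(g)_{(\beta,1)}=j\zeta(g)_\beta$ and $\xi(g)_{(\beta,2)}=(j+1)\zeta(g)_\beta$ gives (a) and the rest of (b).
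\end{proof}

\subsection{A directive sequence of morphisms}

List the strictly positive elements of $G$ as $z_0,z_1,\dots$. Begin with the frame of level $0$ that consists of $u$ alone. Apply Lemma~\ref{lem:step} with $z=z_0$ and $C=1$, and let $\tau_0$ be a hat morphism with $|\tau_0(a)|=\xi(u)_a$.

Now let $n\ge1$, and suppose that the frame of level $n$ and the words $W_n(a)$ are defined. Put
\[
\Lambda_n=\max_a|W_n(a)|,\qquad k_n=|E_{n+1}|,\qquad J_n=(k_n+4)\Lambda_n,
\]
and apply Lemma~\ref{lem:step} with $z=z_n$ and $C=J_n+3k_n$. Fix two distinct letters $\alpha,\omega\in A_n\setminus E_n$.

The \emph{left label} of $a\in A_{n+1}$ is $l(a)$ if $a$ is an old edge, and is $a$ itself otherwise. Number the left labels $1,2,\dots$, beginning with the labels of edges, which thus receive numbers at most $k_n$. Define and number the right labels in the same way. For an old left vertex $v$ with number $i$ and an old right vertex $v'$ with number $j$, put
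\[
P_v=\alpha\;\zz^i\oo\;U_v\;\zz\,\omega^{J_n+3i}\;\oo'(\zz')^i,
\qquad
Q_{v'}=\zz^j\oo\;U_{v'}\;\oo'(\zz')^j\;\omega .
\]
For a letter $a\in A_{n+1}$ whose left and right labels have numbers $i$ and $j$, put
\[
\tau_n(a)=
\begin{cases}
P_{l(a)}\;\bar a\;Q_{r(a)} & \text{if $a$ is an old edge},\\
\alpha\;\zz^i\oo\;U_a\;\oo'(\zz')^j\;\omega & \text{otherwise.}
\end{cases}
\]
The filler words $U_v,U_{v'},U_a\in A_n^*$ are chosen so that
\[
|P_v|_b=\nu(b,v),\qquad |Q_{v'}|_b=\nu(b,v'),\qquad |\tau_n(a)|_b=\xi(g_b)_a\qquad(b\in A_n).
\]
The lower bounds in (b) and (c) make this possible. For old edges, the third equality follows from the first two by (c). In each filler word we place all copies of $\alpha$ at the beginning. If $a$ is an old edge, we call the displayed $\bar a$ the \emph{middle letter} of $\tau_n(a)$.

\begin{lemma}\label{lem:first}
Let $a\ne a'$ be letters of $A_{n+1}$. Neither of $\tau_n(a),\tau_n(a')$ is a prefix of the other. If $a,a'$ are old edges with $l(a)=l(a')$ and $\bar a\ne\bar a'$, the two words first differ at their middle letters. In all other cases, the letters at the first difference are $\zz$ and $\oo$ in some order. The symmetric statement holds for suffixes, right endpoints and $\zz',\oo'$.
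\end{lemma}

\begin{proof}
If the left labels differ, compare the prefixes $\alpha\zz^i\oo$. Otherwise $a,a'$ are old edges with the same left endpoint $v$, and both words begin with $P_v$. If $\bar a\ne\bar a'$, we are done. If $\bar a=\bar a'$, then $r(a)\ne r(a')$ by the definition of a system of graphs, and we compare the prefixes $\zz^j\oo$ of $Q_{r(a)}$ and $Q_{r(a')}$. The proof for suffixes is the same.
\end{proof}

By induction on $n$, for distinct $a,a'\in A_n$ neither of $W_n(a),W_n(a')$ is a prefix or a suffix of the other.

Let $Y$ be the $\mathcal S$-adic subshift of $(\tau_n)$. For $n\ge1$, each $\tau_n(a)$ begins with $\alpha$, ends with $\omega$, and does not contain $\omega\alpha$. In a concatenation of such words, the boundaries are therefore exactly the occurrences of $\omega\alpha$. So $\tau_n$ is injective on bi-infinite sequences. It also follows that each $y\in Y$ has a unique decomposition into \emph{$n$-blocks} $W_n(a)$, $a\in A_n$, and that this decomposition is determined by a local rule.

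\begin{lemma}\label{lem:group}
The subshift $Y$ is infinite and minimal, and its dimension group is $(G,G^+,u)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:sadic} applies. Let $\theta_n\colon\Z^{A_n}\to G$ send each letter to its element of the frame. The connecting map $\Z^{A_n}\to\Z^{A_{n+1}}$ is $\xi\circ\theta_n$, with the $\xi$ of step $n$. By (a), the maps $\theta_n$ induce a positive unital homomorphism from the inductive limit to $G$. It is injective because the connecting map kills $\ker\theta_n$. By (a) and (b), each $z_n$ is the image of a positive vector. So the homomorphism is onto, and it maps the positive cone onto $G^+$.
\end{proof}

\subsection{Asymptotic components and automorphisms}

Let $e=(e_n)$ be an edge of $\Gamma$. For large $n$, the word $W_n(e_n)$ sits in $W_{n+1}(e_{n+1})$ at the place of the middle letter, with nonempty words on both sides. These nested words define an orbit $O_e\subset Y$. A point lies in $O_e$ if and only if, for all large $n$, its $n$-block at the origin has letter $e_n$ and is the middle block of its $(n+1)$-block. In particular, distinct edges give distinct orbits.

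\begin{lemma}\label{lem:graph}
The map $e\mapsto O_e$ is an isomorphism from $\Gamma$ onto $\Gamma(Y)$.
\end{lemma}

\begin{proof}
If $l(e)=l(e')$, then at all large levels the same word is added on the left. So $O_e$ and $O_{e'}$ are left asymptotic.

Conversely, let $x,y\in Y$ satisfy $x_{(-\infty,0)}=y_{(-\infty,0)}$ and $x_0\ne y_0$. For each $n\ge1$, their decompositions into $n$-blocks agree far to the left. Let $a_n\ne a'_n$ be the letters of the first blocks at which they disagree. These blocks start at the same position and neither word is a prefix of the other, so both blocks contain the origin. Consequently $(a_n,a'_n)$ is the first difference of $\tau_n(a_{n+1})$ and $\tau_n(a'_{n+1})$.

Call $n$ \emph{regular} if $a_{n+1},a'_{n+1}$ are old edges with a common left endpoint and distinct images in $\Delta_n$. If $n$ is not regular, then $\{a_n,a'_n\}=\{\zz,\oo\}$ by Lemma~\ref{lem:first}. If $\{a_{n+1},a'_{n+1}\}=\{\zz,\oo\}$, then $n$ is regular and $\{a_n,a'_n\}=\{\zz,\oo\}$. So every index below a nonregular one is regular, and at most one index is not regular.

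Thus $e=(a_n)$ and $e'=(a'_n)$ are distinct edges of $\Gamma$ with a common left endpoint. For large $n$ the blocks at the origin are middle blocks, so $x\in O_e$ and $y\in O_{e'}$. This identifies the left asymptotic components of $Y$ with the left vertices of $\Gamma$ of degree at least two. The same argument applies on the right. Since each edge of $\Gamma$ has an endpoint of degree at least two, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:aut}
The group $\Aut(Y,S)$ is generated by $S$.
\end{lemma}

\begin{proof}
Let $\phi$ be an automorphism, and let $R$ be a radius for the sliding block codes $\phi$ and $\phi^{-1}$. Take an edge $e$ and a point $x\in O_e$. By Lemma~\ref{lem:graph}, $\phi(x)\in O_{e'}$ for some edge $e'$. Let $n$ be so large that the $n$-blocks of $x$ and $\phi(x)$ at the origin are the middle blocks of $W_{n+1}(e_{n+1})$ and $W_{n+1}(e'_{n+1})$, and that $q=|W_n(\omega)|\ge2R$. Let $i$ and $i'$ be the numbers of the left labels of $e_{n+1}$ and $e'_{n+1}$.

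In $x$, the run $W_n(\omega)^{J_n+3i}$ coming from $P_{l(e_{n+1})}$ ends to the left of the origin, at distance at most $(k_n+2)\Lambda_n$. Let $I$ be the maximal interval containing this run on which $x$ has period $q$. The run is preceded by $W_n(\zz)$ and followed by $W_n(\oo')$. Neither of these words is a prefix or a suffix of $W_n(\omega)$, or the reverse. So the period breaks within $q$ letters on each side, and
\[
(J_n+3i)q\le|I|<(J_n+3i+2)q.
\]
Define $I'$ in the same way for $\phi(x)$. It satisfies these bounds with $i'$ in place of $i$.

Both intervals contain $[-J_n,-(k_n+2)\Lambda_n)$, which has length $2\Lambda_n\ge q+2R$. The point $\phi(x)$ has period $q$ on the interval $I$ shortened by $R$ at each end. This interval overlaps $I'$ in at least $q$ positions, so it is contained in $I'$. Hence $|I'|\ge|I|-q$, and by symmetry $|I|\ge|I'|-q$. These inequalities force $i=i'$.

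This holds for all large $n$, so $l(e)=l(e')$. Thus $x$ is left asymptotic to $S^j\phi(x)$ for some $j$. As in \cite{DDMP16}, any limit point of $(S^{-n}x)_{n\ge0}$ is then fixed by $S^j\phi$. By minimality, $S^j\phi$ is the identity.
\end{proof}

Lemmas~\ref{lem:group}, \ref{lem:graph} and~\ref{lem:aut} prove Theorem~\ref{thm:realization}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Theorem~\ref{thm:necessity}, which makes no countability assumption, because the ordered group with unit determines both $\rho$ and unique ergodicity. Case (ii) is realized by Proposition~\ref{prop:rotation}.

Assume (i). Exhaust $\Gamma$ by finite subgraphs $\Delta_1\subset\Delta_2\subset\cdots$. With $\Delta^\circ_{n+1}=\Delta_n$ and the identity maps, they form a system of graphs with limit $\Gamma$. Choose a spanning forest in each $\Delta_n$, each extending the previous one. List the edges outside these forests as $f_1,f_2,\dots$, in order of appearance. There are $b(\Gamma)$ of them.

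By the definition of $\rho$, or by Lemma~\ref{lem:baire} if $b(\Gamma)=\infty$, there are $b(\Gamma)$ homomorphisms $\varphi_i\colon G\to\Z$ all of whose finite initial segments are diffuse. The homomorphisms
\[
\pi_n(g)=\sum_{i\le b(\Delta_n)}\varphi_i(g)\,\cl{\delta_{f_i}}
\]
are diffuse and compatible with restriction. Theorem~\ref{thm:realization} and (D2) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Put $I_n(\kappa)=\{1,\dots,\kappa\}$ for finite $\kappa$, $I_n(\aleph_0)=\{1,\dots,n\}$, and $I_n(\cont)=\{0,1\}^n$. Define a partial map from $I_{n+1}(\kappa)$ to $I_n(\kappa)$ as the identity on $I_n(\kappa)$ in the first two cases, and as deletion of the last digit in the third.

Consider the union of stars with edge set $I_n(\kappa)\times I_n(c)$, in which the first coordinate gives the centre and all centres lie on a chosen side. Call an edge old when both partial maps are defined on it. This is a system of graphs whose limit consists of $\kappa$ stars with $c$ edges each.

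The data of the theorem specify countably many such systems, one for each side and each $c$. Let $\Delta_n$ be the disjoint union of the $n$th graphs of the first $n$ systems, with no old edges in a system at the level where it first appears. The limit is admissible and has the required numbers of vertices of each degree $c\ge2$. Each $\Delta_n$ is a forest, so $H^1(\Delta_n)=0$. Theorem~\ref{thm:realization} applies with $\pi_n=0$, and (D2) gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The dimension group of an odometer is a noncyclic subgroup of $\Q$. It is not finitely generated and has no nonzero homomorphism to $\Z$. So the necessity part of Theorem~\ref{thm:main} gives $b(\Gamma(Y))=0$. Two distinct points that differ in finitely many coordinates would give a cycle of length two. This proves (1). Statement (2) follows, since forests always satisfy condition (i).

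For (3), let $G$ be the dimension group of the given system. Let $G'=G\oplus\bigoplus_{\N}\Z$, with unit $(u,0)$, where $(g,z)$ is strictly positive exactly when $g$ is. By (D4) and (D1), $G'$ is the dimension group of a minimal Cantor system. The added summand has seminorm zero. Hence this system is orbit equivalent to the given one by (D2), and the coordinate projections show that $\rho(G')=\infty$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS21} S.~Barbieri, S.~Labb\'e and \v S.~Starosta, \emph{A characterization of Sturmian sequences by indistinguishable asymptotic pairs}, European J. Combin. 95 (2021); arXiv:2011.08112.

\bibitem{BD07} M.~Barge and B.~Diamond, \emph{Proximality in Pisot tiling spaces}, Fund. Math. 194 (2007).

\bibitem{Bos88} M.~Boshernitzan, \emph{Rank two interval exchange transformations}, Ergodic Theory Dynam. Systems 8 (1988).

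\bibitem{Bos92} M.~Boshernitzan, \emph{A condition for unique ergodicity of minimal symbolic flows}, Ergodic Theory Dynam. Systems 12 (1992).

\bibitem{BH94} M.~Boyle and D.~Handelman, \emph{Entropy versus orbit equivalence for minimal homeomorphisms}, Pacific J. Math. 164 (1994).

\bibitem{CD20} P.~Cecchi-Bernales and S.~Donoso, \emph{Strong orbit equivalence and superlinear complexity}, arXiv:2009.13654.

\bibitem{CD26} P.~Cecchi-Bernales and S.~Donoso, \emph{Entropy and complexity in a strong orbit equivalence class via pseudo-Toeplitz subshifts}, arXiv:2609.27313.

\bibitem{ChD25} H.~Cheriyath and S.~Donoso, \emph{Asymptoticity, automorphism groups and strong orbit equivalence}, arXiv:2504.03533.

\bibitem{DDMP16} S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 36 (2016).

\bibitem{DDMP21} S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{Interplay between finite topological rank minimal Cantor systems, $\mathcal S$-adic subshifts and their complexity}, Trans. Amer. Math. Soc. 374 (2021).

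\bibitem{DP22} F.~Durand and D.~Perrin, \emph{Dimension Groups and Dynamical Systems}, Cambridge University Press, 2022.

\bibitem{Eff81} E.~G.~Effros, \emph{Dimensions and $C^*$-algebras}, CBMS Regional Conference Series in Mathematics 46, 1981.

\bibitem{EHS80} E.~G.~Effros, D.~E.~Handelman and C.-L.~Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980).

\bibitem{FZ08} S.~Ferenczi and L.~Q.~Zamboni, \emph{Languages of $k$-interval exchange transformations}, Bull. Lond. Math. Soc. 40 (2008).

\bibitem{GPS95} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. 469 (1995).

\bibitem{HPS92} R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. 3 (1992).

\bibitem{Katok73} A.~B.~Katok, \emph{Invariant measures of flows on orientable surfaces}, Dokl. Akad. Nauk SSSR 211 (1973).

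\bibitem{Ormes97} N.~S.~Ormes, \emph{Strong orbit realization for minimal homeomorphisms}, J. Anal. Math. 71 (1997).

\bibitem{PSS86} I.~F.~Putnam, K.~Schmidt and C.~F.~Skau, \emph{$C^*$-algebras associated with Denjoy homeomorphisms of the circle}, J. Operator Theory 16 (1986).

\bibitem{Roy90} D.~Roy, \emph{Sous-groupes minimaux des groupes de Lie commutatifs r\'eels, et applications arithm\'etiques}, Acta Arith. 56 (1990).

\bibitem{Sug07} F.~Sugisaki, \emph{On the subshift within a strong orbit equivalence class for minimal homeomorphisms}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem{Veech78} W.~A.~Veech, \emph{Interval exchange transformations}, J. Anal. Math. 33 (1978).

\end{thebibliography}

\end{document}
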